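\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case~#1.}}
\newcommand{\load}{\operatorname{load}}

\title{A Beyond-Planar Tree Packing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A packing of several $n$-vertex graphs places all of them on the same $n$ vertices without using any edge twice. The planar tree packing theorem says that any two nonstar trees have a packing that can be drawn without crossings. For three or more trees crossings are unavoidable, and one asks how many are needed per edge. Earlier upper bounds concern paths and special caterpillars. Here we treat any number of arbitrary trees. We show that $h$ trees of maximum degree $\Delta$ that pack at all have a packing with $O(h\Delta+h^2\min\{\Delta,\log^3h\})$ crossings per edge, regardless of their size, and that $\Omega(h\Delta+h^2)$ crossings on some edge can be necessary for every $h\ge3$. So the worst case is $\Theta(\Delta)$ for every fixed $h\ge3$, it is $\Theta(h^2)$ for every fixed $\Delta$, and it is determined up to a factor $O(\log^3h)$ in general. We also show that the bounded-degree graphs of a minor-closed class can be packed with boundedly many crossings per edge if and only if the class has bounded treewidth.
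\end{abstract}

\section{Introduction}

A \emph{packing} of graphs $G_1,\ldots,G_h$ on $n$ vertices each consists of bijections from their vertex sets to a common set such that no two edges have the same image. The union of the images is the \emph{host graph}. Trees are the best studied case. Any two nonstar trees pack~\cite{hhs}, and the triples of trees that pack have been characterized~\cite{msw}.

These results do not control the structure of the host graph. Garc\'ia et al.~\cite{garcia} conjectured that for two nonstar trees it can be chosen to be planar, and Geyer, Hoffmann, Kaufmann, Kusters, and T\'oth~\cite{ghkkt} proved this. Their theorem cannot extend to three trees, which have $3n-3>3n-6$ edges in total. The natural relaxation is a \emph{$k$-planar packing}, in which the host graph has a drawing with at most $k$ crossings on every edge.

De Luca et al.~\cite{deluca} began the study of this problem. They showed that two paths and a caterpillar of a special type have a $1$-planar packing, whereas three caterpillars need not. Binucci et al.~\cite{binucci} considered any number $h$ of \emph{regular caterpillars}, that is, caterpillars whose nonleaf vertices all have the same degree. They obtained $k=O(h\Delta+h^2)$ for $h$ copies of one $\Delta$-regular caterpillar, $k=O(h^2\Delta)$ for certain families of different regular caterpillars, and lower bounds in terms of $h$. We prove a bound for all trees. Throughout, $h,\Delta\ge2$, logarithms are binary, and
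\[
  f(h,\Delta):=\Delta+h\min\{\Delta,\log^3h\}.
\]

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that for $n\ge Cf(h,\Delta)$ any $h$ trees on $n$ vertices with maximum degree at most $\Delta$ admit a $k$-planar packing with
\[
  k\le C\,h\,f(h,\Delta)=C\bigl(h\Delta+h^2\min\{\Delta,\log^3h\}\bigr).
\]
For smaller $n$ the same holds whenever the trees admit any packing.
\end{theorem}

For two trees the degrees are irrelevant, as long as neither tree is a star. From three trees on this is no longer so.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. For all $h\ge3$ and $n>\Delta\ge2$ there is a caterpillar $T$ on $n$ vertices with maximum degree at most $\Delta$ such that every $k$-planar packing of $h$ copies of $T$ satisfies $k\ge c\,(h\Delta+h^2)$.
\end{theorem}

The two bounds agree up to a constant factor if $h$ is bounded, if $\Delta$ is bounded, and whenever $\Delta\ge h\log^3h$. In the remaining range they differ by a factor $O(\log^3h)$, and we do not close this gap. The tree in Theorem~\ref{thm:lower} is $\Delta$-regular if $\Delta-1$ divides $n-2$, so the first bound of Binucci et al.\ is asymptotically optimal for all $h\ge3$ and $\Delta$. Our constant $C$ is large, and so the question which triples of trees have a $1$-planar packing remains open.

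The last result determines how far beyond trees such a theorem can go.

\begin{theorem}\label{thm:classes}
For a minor-closed class $\mathcal F$ of graphs the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal F$ has bounded treewidth.
\item For every $\Delta$ there is a $C'$ such that any $h$ graphs from $\mathcal F$ on $n\ge C'h$ vertices with maximum degree at most $\Delta$ admit a $C'h^2$-planar packing.
\item There is a $k$ such that for all large $n$ any two graphs from $\mathcal F$ on $n$ vertices with maximum degree at most four admit a $k$-planar packing.
\end{enumerate}
\end{theorem}

\paragraph{Related work.}
Our layout has its roots in the simulation of trees by fixed networks. Bhatt, Chung, Leighton, and Rosenberg~\cite{bclr} split a tree recursively and place the vertices next to a cut shortly after the cut is made. Monien~\cite{monien} embeds every binary tree with constant dilation and load into its optimal X-tree, a complete binary tree with a path through each level. For binary trees his embedding could serve in place of our layout. The new point in Sections~\ref{sec:split}--\ref{sec:draw} is a layout whose cost is linear in $\Delta$.

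To make the trees edge-disjoint we use the local lemma for permutations, which goes back to Erd\H{o}s and Spencer~\cite{es} and was applied to packing problems by Lu and Sz\'ekely~\cite{ls}. Placing the vertices of high degree first is a standard strategy; see, for instance, \cite{bkn}. The proof of Theorem~\ref{thm:lower} adapts the sampling proof of the crossing lemma to an unbalanced bipartite graph, in the spirit of Pach, Solymosi, and Tardos~\cite{pst}. The treewidth estimate at the end of Section~\ref{sec:classes} follows the planarization argument of Dujmovi\'c, Eppstein, and Wood~\cite{dew}.

\section{Notation and Overview}\label{sec:overview}

To tell them apart from the vertices of the given graphs, we call the vertices of the host graph \emph{points}. An edge \emph{leaves} a vertex set if exactly one of its ends belongs to the set. The \emph{degree sum} of a vertex set refers to the degrees in the whole graph. Constants in $O(\cdot)$ are absolute, except in Section~\ref{sec:classes}.

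We partition the $n$ points into \emph{bags} that contain at least $M$ and fewer than $2M$ points each, for a parameter $M$. A \emph{layout} of an $n$-vertex graph assigns exactly $|B|$ vertices to every bag $B$. It is \emph{$A$-balanced} if the vertices assigned to any one bag have degree sum at most $AM$. A map from vertices to points \emph{respects} the layout if it sends every vertex into its bag.

\paragraph{Overview.}
The proof of Theorem~\ref{thm:upper} has two independent parts. The first part, in Sections~\ref{sec:split}--\ref{sec:draw}, ignores edge-disjointness and establishes the following statement.

\begin{proposition}\label{prop:layout}
Let $n\ge M\ge8000$ be integers, and let $T_1,\ldots,T_h$ be trees on $n$ vertices with maximum degree less than $M$. There are a partition of $n$ points into bags and $100$-balanced layouts of $T_1,\ldots,T_h$ with the following property. For any bijections that respect the layouts, the multigraph formed by the images of the trees has a drawing with $O(hM)$ crossings per edge.
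\end{proposition}

The second part, in Sections~\ref{sec:low} and~\ref{sec:high}, shows that for some $M=O(f(h,\Delta))$ the vertices can be permuted within their bags so that all multiple edges disappear. Theorems~\ref{thm:lower} and~\ref{thm:classes} are proved in Sections~\ref{sec:lower} and~\ref{sec:classes}.

\section{Laying out a tree: splitting a forest}\label{sec:split}

We cut each tree into ever smaller forests. The vertices at which a forest is attached to the rest of the tree are \emph{marked}. They may have high degree, so we have to spread them out. For the recursion it is essential that the bound in~\ref{s:leave} below does not depend on the number of marked vertices.

\begin{lemma}\label{lem:split}
Let $s\ge M\ge4$, let $F$ be a forest with maximum degree less than $M$ and $s\le|F|\le4M^2s$ vertices, and let $X$ be a set of at most $M^2/16$ marked vertices. Suppose that $X=\emptyset$ or $|F|\ge M^2s/2$. Then the vertices of $F$ can be ordered linearly and divided into intervals, called \emph{parts}, such that
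\begin{enumerate}[label=(S\arabic*)]
\item\label{s:size} every part has at least $s$ and fewer than $4s$ vertices, at most five of which are marked,
\item\label{s:leave} at most $13M$ edges of $F$ leave any part, and
\item\label{s:cut} at most $4M+2|X|$ edges of $F$ pass over any boundary between consecutive parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Root every component of $F$ arbitrarily. Let $X'$ consist of $X$, the lowest common ancestors of all pairs from $X$ that lie in a common component, and the roots of the components that meet $X$. Then $X'$ is closed under lowest common ancestors, and $|X'|\le2|X|$. A \emph{link} is an edge between a vertex of $X'$ and its parent. Deleting the links splits $F$ into rooted trees, the \emph{pieces}. A piece is \emph{special} if it contains a vertex of $X'$; this vertex is then unique and is its root. Only special pieces are incident to links.

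A special piece with root $v$ is incident to at most $\deg(v)<M$ links. Indeed, for each child $c$ of $v$ at most one link has its upper end in the piece and its lower end in the subtree of $c$. Otherwise the lowest common ancestor of two such lower ends would be a second vertex of $X'$ in the piece.

\paragraph{Step 1 (Order).}
List every piece in preorder, visiting smaller subtrees first. Here and below subtrees are taken within the piece. A vertex is \emph{heavy} if its subtree has at least $s$ vertices. An \emph{atom} is either a single heavy vertex or a maximal subtree with fewer than $s$ vertices. The atoms divide the list into intervals. Put aside the special pieces with fewer than $s$ vertices, and concatenate the lists of all other pieces to a sequence $\Sigma$.

\paragraph{Step 2 (Cut).}
If $X=\emptyset$, then $|\Sigma|\ge s$. Otherwise $|\Sigma|\ge M^2s/2-2|X|s\ge3M^2s/8$. Scan $\Sigma$ atom by atom and close a \emph{chunk} whenever at least $s$ vertices have been collected. Add any remainder to the last chunk. Every chunk has at least $s$ and fewer than $3s$ vertices. If $X\neq\emptyset$, there are at least $M^2/8\ge|X'|$ chunks. So we can append the pieces that were put aside to pairwise different chunks. The resulting intervals are the parts.

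\medskip
A special piece in $\Sigma$ has at least $s$ vertices, and so a chunk meets at most four of them. Hence a part meets at most five special pieces. This proves~\ref{s:size} and shows that at most $5M$ links are incident to a part. There are at most $2|X|$ links in total. For~\ref{s:leave} and~\ref{s:cut} it therefore suffices to show that at most $4M$ edges other than links pass over the boundary in front of a chunk.

Let $w$ be the first vertex of the chunk. All edges in question belong to the piece of $w$, and there are none if $w$ is its root. Otherwise let $u_1,\ldots,u_r$ be the path from the parent of $w$ to the root. As $w$ begins an atom, $u_1$ is heavy. Every edge in question joins some $u_i$ to a child. There are fewer than $M$ such edges at $u_1$. For $i\ge2$ their number $a_i\le M-1$ is the number of children of $u_i$ that come after $u_{i-1}$. By the choice of the order, the subtree of $u_i$ is at least $a_i+1$ times as large as that of $u_{i-1}$. Thus
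\[
  \prod_{i=2}^r(a_i+1)\le|F|/s\le4M^2\le M^3 .
\]
By concavity, $\log_M(a+1)\ge a/(M-1)$ for $0\le a\le M-1$. It follows that $\sum_{i\ge2}a_i\le3M$, as required.
\end{proof}

\section{Laying out a tree: filling the bags}\label{sec:fill}

\subsection{The bags}

The bags depend on $n$ and $M$ only. Put $s_\ell:=M^{2\ell+1}$, let $L$ be maximal with $s_L\le n$, and put $n_L:=n$. For each \emph{level} $\ell=L,\ldots,0$, divide the positions $1,\ldots,n_\ell$ into intervals of length at least $s_\ell$ and less than $2s_\ell$, called \emph{windows}. Every window has a bag. On level~$0$ the bag has as many points as the window has positions. On a level $\ell\ge1$ it has $M$ points, and we obtain $n_{\ell-1}$ from $n_\ell$ by subtracting $M$ for every window. Since $n_{\ell-1}\ge n_\ell/2\ge s_{\ell-1}$, the next level is well defined. The bags have $n$ points in total.

Let $\ell\ge1$. If we delete $M$ positions from every window of level $\ell$ and close the gaps, then a window $W$ becomes an interval of positions on level $\ell-1$, the \emph{shadow} of $W$. It does not depend on which positions are deleted, and its length is $|W|-M\ge s_\ell/2$.

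\subsection{The layout}

Let $T$ be a tree on $n$ vertices with maximum degree less than $M$. We fill the bags level by level, starting with level $L$. At the beginning of level $\ell$ the $n_\ell$ unassigned vertices form a sequence that is divided into intervals, called \emph{cells}, subject to two invariants.
\begin{enumerate}[label=(I\arabic*)]
\item\label{i:size} If $\ell=L$, the only cell is $V(T)$. Otherwise every cell has at least $s_{\ell+1}/2$ and fewer than $4s_{\ell+1}$ vertices.
\item\label{i:leave} At most $500M$ edges of $T$ leave any cell.
\end{enumerate}
Mark the vertices of each cell that are incident to an edge leaving it, and write $s=s_\ell$.

\paragraph{Step 1 (Split).}
Apply Lemma~\ref{lem:split} to the forest induced by each cell, and reorder the cell accordingly. This is possible by the invariants and $500M\le M^2/16$. The sequence is now divided into parts, and it is also divided into windows according to position. A window meets at most three parts, and a part meets at most five windows.

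\paragraph{Step 2 (Assign).}
If $\ell=0$, assign all vertices of each window to its bag and stop. Otherwise select $M$ vertices from each window and assign them to its bag: first the marked vertices, of which there are at most $15$, and then unmarked vertices of smallest possible degree in $T$.

\paragraph{Step 3 (Cleanup).}
Delete the assigned vertices from the sequence. What remains of each part is a cell for level $\ell-1$.

\begin{lemma}\label{lem:balanced}
The vertices assigned to a bag have degree sum at most $93M$, and the invariants are maintained.
\end{lemma}

\begin{proof}
A part spans fewer than $4s$ edges. At most $13M$ edges join it to the rest of its cell. At most $5M$ edges join it to vertices outside the cell, because these edges end at marked vertices. So a part has degree sum at most $8s+18M\le26s$, and a window has degree sum at most $78s$. This settles level~$0$, where $s=M$. On a higher level the average degree in a window is at most $78$, and so its $M$ vertices of smallest degree have degree sum at most $78M$. This also bounds the degree sum of the selected unmarked vertices. The marked vertices add at most $15M$.

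A part loses at most $5M\le s/2$ vertices, which gives~\ref{i:size}. All marked vertices have been assigned. Hence an edge that leaves a new cell leads either to another part of the old cell or to a newly assigned vertex of the same part. There are at most $13M+5\cdot93M\le500M$ such edges.
\end{proof}

\subsection{Routes}

Every edge $e$ of $T$ has a lowest level $\ell$ at whose beginning its ends lie in a common cell. We say that $e$ is \emph{resolved} on level $\ell$. An end of $e$ that is not assigned on level $\ell$ is marked, and therefore assigned, on level $\ell-1$.

Let $W$ and $W'$ be the windows that contain the ends of $e$ after Step~1 on level $\ell$. The \emph{route} of $e$ consists of an \emph{arc} between $W$ and $W'$, provided that $W\ne W'$, and of one \emph{drop} for every end that is not assigned on level $\ell$. The drop leads from the window of this end on level $\ell$ to the window on level $\ell-1$ to whose bag it is assigned. Thus a route visits at most four windows, and it connects the bags of the two ends.

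\begin{lemma}\label{lem:routes}
The routes of $T$ have the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r:visit} Every window is visited by $O(M)$ routes.
\item\label{r:cut} At most $O(M)$ arcs pass over the boundary between two consecutive windows.
\item\label{r:arc} The two windows of an arc on level $\ell$ and the windows between them cover at most $5s_{\ell+1}$ positions.
\item\label{r:drop} If a drop leads from $W$ on level $\ell$ to $W'$, then all positions of $W'$ are within distance $5s_\ell$ of the shadow of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the route of $e$ visits $W$, then either an end of $e$ is assigned to the bag of $W$, or $e$ leaves one of the at most three new cells that stem from parts meeting $W$. So~\ref{r:visit} follows from Lemma~\ref{lem:balanced}.

For~\ref{r:cut} let $Q$ be the part that contains the last position before the boundary, and consider an edge whose arc passes over the boundary. If its ends lie in different parts, then it passes over one of the two ends of $Q$. By~\ref{s:cut} and~\ref{i:leave} there are $O(M)$ such edges. Otherwise both ends lie in $Q$. As the edge is resolved on this level, one of them is assigned to one of at most five bags. Again there are $O(M)$ such edges.

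The ends of an edge resolved on level $\ell$ lie in a cell with fewer than $4s_{\ell+1}$ vertices, and each window has fewer than $2s_\ell$ positions. This gives~\ref{r:arc}. Finally, an unassigned vertex of $W$ lies in the shadow of $W$ after Step~3. The next Step~1 moves it by fewer than $4s_\ell$ positions, into a window of length less than $2s_{\ell-1}\le s_\ell$. This gives~\ref{r:drop}.
\end{proof}

\section{Drawing the host graph}\label{sec:draw}

\begin{proof}[Proof of Proposition~\ref{prop:layout}]
Lay out each tree as in Section~\ref{sec:fill}. The layouts are $100$-balanced by Lemma~\ref{lem:balanced}. Fix any bijections that respect them.

Represent every window by an axis-parallel unit square that contains the points of its bag in its interior. The squares of a level are disjoint and form a horizontal row, in their natural order. Higher levels are drawn higher up, and the rows are far apart. Draw every arc as an upper semicircle between the top sides of its two squares. Between two consecutive rows choose a horizontal line that passes above all semicircles of the lower row. Draw every drop as a \emph{slanted segment} from the bottom side of its upper square to this line, followed by a \emph{vertical segment} to the top side of its lower square. All arcs and drops use distinct endpoints. Within each square that a route visits, connect the two relevant endpoints or points by a polygonal path with one bend in the interior of the square. Make all choices generically.

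An edge consists of at most four paths inside squares, one semicircle, two vertical segments, and two slanted segments. We show that each of them has $O(hM)$ crossings.

For a path inside a square this is~\ref{r:visit}. By~\ref{r:visit} and~\ref{r:cut}, a vertical line through a square meets $O(hM)$ semicircles of its row. This settles the vertical segments. It also settles the crossings between semicircles, because two semicircles cross at most once, and only if each passes over an endpoint of the other.

Next consider the vertical segments that cross a semicircle on level $\ell<L$. By~\ref{r:arc} and~\ref{r:drop}, their drops start at windows whose shadows meet a fixed interval of length $15s_{\ell+1}$. Shadows have length at least $s_{\ell+1}/2$, and so there are $O(1)$ such windows. By~\ref{r:visit} they send out $O(hM)$ drops.

Finally, two slanted segments cross only if their upper ends and their lower ends appear in opposite orders. Suppose that they start at windows of level $\ell$ that have at least $21$ windows between them. Then the two shadows are more than $10s_\ell$ apart, and by~\ref{r:drop} the orders agree. So a slanted segment crosses only drops from $O(1)$ windows, and~\ref{r:visit} applies once more.

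If an edge crosses itself, remove the resulting loops. This creates no new crossings.
\end{proof}

\section{Separating the trees: vertices of low degree}\label{sec:low}

We use the following form of the local lemma. Consider finitely many independent, uniformly random bijections, and regard all their domains and ranges as pairwise disjoint. The elements of these sets are called \emph{slots}. An \emph{atomic event} prescribes the images of some elements. It \emph{involves} these elements and their prescribed images. Write $E\sim E'$ if two atomic events involve a common slot; in particular $E\sim E$.

\begin{theorem}[{\cite{ls}, see also~\cite[Theorem~1.1]{hs}}]\label{thm:lll}
Let $\mathcal E$ be a family of atomic events. If there is a map $\mu\colon\mathcal E\to[0,\infty)$ with $\mu(E)\ge\Pr(E)\prod_{E'\sim E}(1+\mu(E'))$ for all $E\in\mathcal E$, then with positive probability no event of $\mathcal E$ occurs.
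\end{theorem}

Taking $\mu=2\Pr$ and using $e^{16/25}<2$ we obtain the following.

\begin{observation}\label{obs:lll}
Suppose that every event of $\mathcal E$ prescribes between one and four images, and that for every slot the events involving it have total probability at most $1/25$. Then all events of $\mathcal E$ can be avoided.
\end{observation}

This works well for vertices of low degree. The next lemma allows the other vertices to be \emph{fixed}, that is, mapped to points in advance. An edge is fixed if both of its ends are. For a point $x$ let $B(x)$ be its bag, and let $\load_j(x)$ be the total degree of the fixed vertices at $x$ that belong to graphs other than $G_j$.

\begin{lemma}\label{lem:complete}
Let $A,t\ge1$, $\delta:=1/(750A^2)$, and $ht\le\delta M$. Let $G_1,\ldots,G_h$ be graphs with $A$-balanced layouts. Suppose that at most $M/4$ vertices per graph and bag are fixed, injectively for each graph and respecting the layouts, and that all other vertices have degree at most $t$. Suppose further that for all $j$ and all points $x$ the following hold.
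\begin{enumerate}[label=(F\arabic*)]
\item\label{f:disj} No two fixed edges have the same image.
\item\label{f:load} $\load_j(x)\le\delta M$. If $x$ carries a fixed vertex of $G_j$, then $\load_j(x)\le\delta M/t$.
\item\label{f:block} At most $\delta M$ edges of $G_j$ join an unfixed vertex assigned to $B(x)$ to a vertex fixed at a point $y$ for which $xy$ is the image of a fixed edge of another graph.
\end{enumerate}
Then the partial maps extend to a packing that respects the layouts.
\end{lemma}

\begin{proof}
For every graph and every bag choose a uniformly random bijection from the unfixed vertices to the points that this graph does not use yet. The slots are the unfixed vertices and the pairs $(j,x)$ for which $x$ carries no fixed vertex of $G_j$. Every bijection has at least $3M/4$ elements. So one prescribed image has probability at most $2/M$, and two prescribed images have probability at most $4/M^2$.

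For any two edges from different graphs, and any possible placement of their unfixed ends that gives them the same image, introduce an atomic event. By~\ref{f:disj} it prescribes between one and four images. If no event occurs, we have a packing. We verify the condition of Observation~\ref{obs:lll} for the slots that belong to $G_j$.

Let $\rho(x,y)$ be the expected number of edges of the other graphs that are mapped to $xy$. Let $\chi(x,y)$ be $1$ if a fixed edge of another graph is mapped to $xy$, and $0$ otherwise. We have
\begin{align}
  \sum_{x\in B}\sum_y\rho(x,y)&\le hAM\qquad\text{for every bag }B,\label{eq:bag}\\
  \sum_y\rho(x,y)&\le\load_j(x)+2Ah,\label{eq:point}\\
  \rho(x,y)&\le\chi(x,y)+\frac{2\load_j(x)+2\load_j(y)}{M}+\frac{4Ah}{M}\le\chi(x,y)+8A\delta.\label{eq:pair}
\end{align}
Here~\eqref{eq:bag} holds because the layouts are balanced. For~\eqref{eq:point} note that a graph without a fixed vertex at $x$ has expected degree at most $AM\cdot2/M$ there. The three terms in the middle of~\eqref{eq:pair} account for edges with two, one, and no fixed ends. As different graphs are placed independently, the events that extend a given placement of an edge of $G_j$ on $xy$ have total probability at most $\rho(x,y)$ times the probability of this placement.

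\case{1} The slot is a vertex $u$. Consider an edge $uv$. If $v$ is unfixed, then by~\eqref{eq:bag} this edge contributes at most $(4/M^2)hAM\le4A\delta/t$. If $v$ is fixed, then by~\eqref{eq:point} and~\ref{f:load} it contributes at most $(2/M)(\delta M/t+2Ah)\le6A\delta/t$. As $\deg(u)\le t$, the total is at most $6A\delta$.

\case{2} The slot is $(j,x)$. There are at most $AM$ ordered pairs $(u,v)$ of adjacent vertices of $G_j$ in which $u$ is unfixed and assigned to $B(x)$. Consider the events in which $u$ is mapped to $x$. By~\eqref{eq:point} a pair with $v$ unfixed contributes at most $(4/M^2)(\delta M+2Ah)\le12A\delta/M$. A pair with $v$ fixed at $y$ contributes at most $2\rho(x,y)/M$. By~\eqref{eq:pair} and~\ref{f:block} the total is at most
\[
  12A^2\delta+2\delta+16A^2\delta\le30A^2\delta=1/25.
\]
So Observation~\ref{obs:lll} applies.
\end{proof}

\section{Separating the trees: vertices of high degree}\label{sec:high}

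If we fix no vertices, Lemma~\ref{lem:complete} requires $M=\Omega(h\Delta)$. To do better we fix the vertices of high degree. The delicate condition is~\ref{f:block}. Without it, fixed edges might join a point to the parents of all leaves that are supposed to cover it. Put
\[
  A=100,\quad \delta=\frac1{750A^2},\quad \gamma=\frac{\delta}{12A},\quad
  K=\lceil13\log M\rceil,\quad t=\frac{AK^2}{\gamma},\quad \Lambda=12AhK.
\]

\begin{lemma}\label{lem:high}
Let $M$ be even, with $\Delta\le\delta M$ and $t\Lambda\le\delta M$. Then any $h$ trees $T_1,\ldots,T_h$ with maximum degree at most $\Delta$ and with $A$-balanced layouts have a packing that respects the layouts.
\end{lemma}

\begin{proof}
Root the trees. A vertex is \emph{high} if its degree exceeds $t$. Each tree has at most $AM/t=\gamma M/K^2\le M/4$ high vertices per bag. A high vertex is \emph{giant} if its degree exceeds $2Ah$, and \emph{medium} otherwise. All trees together have at most $M/2$ giants per bag.

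In every bag declare $M/2$ points to be \emph{shared}. Map the giants of all trees to pairwise distinct unshared points of their bags. This point is the only \emph{candidate} of the giant. Every medium vertex receives $K$ candidates, drawn independently and uniformly from the shared points of its bag. The vertices of one tree have at most $\gamma M/K$ candidates in any one bag.

For a point $x$ let $N_j(x)$ be the set of points $y$ such that some tree other than $T_j$ has two adjacent high vertices, one with candidate $x$ and the other with candidate $y$. This set is independent of the choices for $T_j$. Call it \emph{thin} if it has at most $\gamma M/K$ points in every bag.

We define three kinds of bad events. To bound their probabilities we use the following Chernoff bound~\cite{dp}: a sum of independent random variables with values in $[0,w]$ whose expectation is at most $R/6$ exceeds $R$ with probability at most $2^{-R/w}$.

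\begin{enumerate}[label=(E\arabic*)]
\item\label{e:load} For a shared point $x$: the vertices that have $x$ as a candidate have total degree more than $\Lambda$.

The expected total is at most $hAM\cdot2K/M=\Lambda/6$, and each degree is at most $2Ah$. So the probability is at most $2^{-6K}$.

\item\label{e:choice} For a medium vertex $v$ of $T_j$ and $1\le i\le K$: the set $N$ is thin, and every candidate of $v$ lies in $N$ or is a candidate of another vertex of $T_j$. Here $N=N_j(y)$ if $v$ has a medium parent with $i$-th candidate $y$, and $N=\emptyset$ otherwise.

Condition on the candidates of all other vertices. If $N$ is thin, then at most $2\gamma M/K\le M/4$ of the $M/2$ shared points are excluded. So the probability is at most $2^{-K}$.

\item\label{e:block} For a point $x$ and a tree $T_j$: the set $N_j(x)$ is thin, and the medium vertices of $T_j$ that have a candidate in $N_j(x)$ have total weight more than $\delta M$. Here the weight of a vertex is the number of its neighbors that are assigned to $B(x)$.

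Condition on the candidates in the other trees. If $N_j(x)$ is thin, then the medium vertices of $T_j$ are counted independently, each with probability at most $K\cdot(\gamma M/K)\cdot2/M=2\gamma$. The weights are at most $2Ah$ and sum to at most $AM$. So the expectation is at most $2\gamma AM=\delta M/6$, and the probability is at most $2^{-\delta M/(2Ah)}\le2^{-K}$.
\end{enumerate}

Call two bags adjacent if some tree has an edge between them. A bag has at most $hAM\le M^2$ neighbors. Associate each event with the bag of $x$ or $v$, respectively. At most $M^3$ events are associated with a bag, and they depend only on candidates in bags at distance at most two from it. Hence each event shares random variables with at most $2M^{11}$ events. As $2^{-K}\le M^{-13}$, the symmetric local lemma~\cite{as} yields a choice of candidates for which no bad event occurs.

For this choice all sets $N_j(x)$ are thin. If $x$ is shared, then $|N_j(x)|\le K\Lambda\le\gamma M/K$, because \ref{e:load} does not occur and $t\Lambda\le\delta M$. If $x$ is unshared, then it is a candidate of at most one vertex, and so $N_j(x)$ consists of candidates of a single tree.

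Now process every tree $T_j$ from the root downwards. As~\ref{e:choice} does not occur, we can map each medium vertex to a candidate that is not a candidate of any other vertex of $T_j$ and that, if the parent is medium and mapped to $y$, does not lie in $N_j(y)$. This fixes all high vertices, injectively for each tree. It remains to check the conditions of Lemma~\ref{lem:complete}. Note that $ht\le t\Lambda\le\delta M$.

The point of a giant carries no other fixed vertex. So two fixed edges with the same image would have medium ends only, and this is excluded by the choice for their lower ends. This proves~\ref{f:disj}. A shared point has load at most $\Lambda\le\delta M/t$. An unshared point $x$ has $\load_j(x)\le\Delta\le\delta M$, and $\load_j(x)=0$ if $x$ carries a giant of $T_j$. This proves~\ref{f:load}. Finally, a fixed vertex as in~\ref{f:block} shares its point with another fixed vertex. So it is medium, and it has a candidate in $N_j(x)$. Thus~\ref{f:block} holds because~\ref{e:block} does not occur.
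\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M$ be the smallest even integer with $M\ge C_0f(h,\Delta)$, for a large constant $C_0$. Suppose that $n\ge M$, and take the layouts from Proposition~\ref{prop:layout}. It suffices to find a packing that respects them, because every such packing is $O(hM)$-planar.

If $\Delta\le\log^3h$, then $h\Delta\le\delta M$, and Lemma~\ref{lem:complete} applies with $\Delta$ in the role of $t$ and without fixed vertices. Otherwise $M\ge C_0(\Delta+h\log^3h)$, and so $\Delta\le\delta M$. As $(\log^3M)/M$ is decreasing for large $M$, we also have
\[
  \frac{t\Lambda}{M}=O\Bigl(\frac{h\log^3M}{M}\Bigr)
  =O\Bigl(\frac{\log^3(C_0h\log^3h)}{C_0\log^3h}\Bigr)
  =O\Bigl(\frac{\log^3C_0}{C_0}\Bigr).
\]
This is at most $\delta$ if $C_0$ is large enough, and so Lemma~\ref{lem:high} applies.

For the last sentence of the theorem let $n<Cf(h,\Delta)$ and take any packing. In a straight-line drawing on points in general position every edge has fewer than $hn$ crossings.
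\end{proof}

\section{A lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$ be a caterpillar on $n$ vertices with maximum degree at most $\Delta$ and with $\lceil(n-2)/(\Delta-1)\rceil\le3n/\Delta$ nonleaf vertices. Consider a packing of $h\ge3$ copies of $T$, drawn with at most $k$ crossings per edge. The host graph has $h(n-1)>3n-6$ edges, and so $k\ge1$.

\case{1} $\Delta<48h$. For $k\ge1$ a $k$-planar graph on $n$ vertices has at most $4.108\sqrt k\,n$ edges~\cite{pt}. Hence $k=\Omega(h^2)=\Omega(h\Delta+h^2)$.

\case{2} $\Delta\ge48h$. Let $U$ be the set of points that carry a nonleaf of some copy, and let $Z$ be the set of the remaining points. Then $|U|\le3hn/\Delta$ and $|Z|\ge n/2$. Every point of $Z$ has exactly $h$ neighbors, all of which lie in $U$. Let $Y$ be the number of crossing pairs of edges between $U$ and $Z$ that have no common end.

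Select every point of $U$ with probability $p=3/h$ and every point of $Z$ with probability $q=144/\Delta\le1$, all independently. Call a selected point of $Z$ \emph{good} if it has at least three selected neighbors. An integer mean of a binomial distribution is also its median~\cite{kb}. So the expected number of good points is at least $q|Z|/2\ge36n/\Delta$. The expected number of selected points in $U$ is at most $9n/\Delta$.

Consider the bipartite graph between the good points and the selected points of $U$. For each of the $Y$ pairs that appears in this graph, delete a good point incident to it. We delete at most $p^2q^2Y$ points in expectation. In the remaining graph only adjacent edges cross, and so it is planar by the Hanani--Tutte theorem~\cite{tutte}. If it has $u$ points in $U$ and $z$ points in $Z$, then $3z\le2(u+z)$, that is, $z\le2u$. Taking expectations yields
\[
  \frac{36n}{\Delta}-p^2q^2Y\le\frac{18n}{\Delta},
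  \qquad\text{and so}\qquad Y\ge\frac{h^2\Delta n}{10368}.
\]
As $Y\le khn/2$, we obtain $k\ge h\Delta/5184=\Omega(h\Delta+h^2)$.
\end{proof}

\section{Beyond trees}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Clearly (ii) implies (iii).

\paragraph{(i) implies (ii).}
Here all constants may depend on $\mathcal F$ and $\Delta$. Let $G_1,\ldots,G_h$ be the given graphs. By a theorem of Ding and Oporowski~\cite{do}, the vertices of a graph of bounded treewidth and bounded degree can be partitioned into classes of bounded size such that the quotient graph is a forest. Take such a partition of $G_j$. Put a path through every class, add one edge between any two classes that are adjacent in the quotient, and connect the resulting components by a path. We obtain a tree $T_j$ on $V(G_j)$ of bounded degree in which the ends of every edge of $G_j$ have bounded distance.

Apply Proposition~\ref{prop:layout} to $T_1,\ldots,T_h$ with $M=C_1h$, for a large integer constant $C_1$. As bags have fewer than $2M$ points, the layout of $T_j$ is a $2\Delta$-balanced layout of $G_j$. Lemma~\ref{lem:complete}, with $A=2\Delta$, $t=\Delta$, and no fixed vertices, gives a packing of $G_1,\ldots,G_h$ that respects these layouts.

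Using the same bijections, draw the trees with $O(h^2)$ crossings per edge. Then draw every edge of $G_j$ closely along its path in $T_j$, and erase the trees. Every tree edge is followed by $O(1)$ parallel curves, and every curve follows $O(1)$ tree edges. So a curve has $O(h^2)$ crossings outside of small disks around the points. Each disk is entered by $O(h)$ curves, which we draw there as straight segments. Hence the packing is $O(h^2)$-planar.

\paragraph{(iii) implies (i).}
If $\mathcal F$ has unbounded treewidth, then it contains all planar graphs~\cite{rs5}. For a square number $n$ consider a $k$-planar packing of the $\sqrt n\times\sqrt n$ grid with a binary tree of depth at most $\log n$. The host graph $G$ has treewidth at least $\sqrt n$ and radius at most $\log n$.

Replacing the crossings by vertices gives a planar graph of radius at most $r=(k+1)(\log n+1)$. Its treewidth is at most $3r+1$~\cite{rs3}. In a tree decomposition of this graph replace every crossing by the at most four ends of its two edges. The result is a tree decomposition of $G$, because every vertex of $G$ forms a connected set with the crossings on its edges. Thus $\sqrt n\le4(3r+2)$, and so $k=\Omega(\sqrt n/\log n)$. Therefore (iii) fails.
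\end{proof}

\end{document}
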